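\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Rb}{\overline R}
\newcommand{\cn}[1]{\ensuremath{(\mathrm{#1})}}
\DeclareMathOperator*{\esup}{esup}
\DeclareMathOperator*{\einf}{einf}
\DeclareMathOperator*{\eosc}{eosc}
\DeclareMathOperator{\cut}{cutoff}

\begin{document}
\title{Capacity, H\"older regularity and the weak parabolic Harnack inequality for non-local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider regular Dirichlet forms without killing on doubling spaces, with no a priori restriction on the jump measure. We prove that parabolic H\"older regularity is equivalent to the conjunction of the Poincar\'e inequality, the upper bound of capacity and an averaged tail estimate of the jump measure. This extends the solution of the resistance conjecture to mixed forms and singular jump measures, and removes the cutoff Sobolev inequality from the characterization of the parabolic Harnack inequality for pure jump forms. We also prove that the weak parabolic Harnack inequality, with any exponent, is by itself equivalent to the local lower estimate of the heat kernel. Finally, we show that this inequality, unlike H\"older regularity, can be destroyed by multiplying the jump measure by a constant.
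\end{abstract}

\section{Introduction}

On a complete Riemannian manifold, the parabolic Harnack inequality (PHI) is equivalent to volume doubling together with the Poincar\'e inequality (PI), by the theorem of Grigor'yan \cite{gri} and Saloff-Coste \cite{sc}. For diffusions with other space-time scalings a third condition enters, in the form of a cutoff Sobolev inequality \cite{bbk} or a generalized capacity condition (Gcap) \cite{ghl}. The resistance conjecture of Grigor'yan, Hu and Lau \cite{ghl} asserts that the ordinary upper bound of capacity \cn{cap_\le} is enough. It was proved for strongly local forms by Eriksson-Bique \cite{eb}.

For jump processes, PHI was characterized by Chen, Kumagai and Wang \cite{ckw}, again through a cutoff Sobolev inequality. Here PHI forces a smoothness condition (UJS) on the jump kernel, and it fails for some singular jump measures whose harmonic functions are H\"older continuous \cite{bc}. The suitable substitute is a weak Harnack inequality; see \cite{fk,dk} on $\mathbb R^d$ and \cite{hy} on metric spaces.

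Our starting point is the work of Liu \cite{liu} on the weak parabolic Harnack inequality \cn{wPH_q} with exponent $q\in(0,1]$. Assuming volume doubling, reverse volume doubling and $dj=J(x,dy)d\mu(x)$, he relates it to the local lower estimate (LLE) of the heat kernel:
\[
\cn{wPH_1}\Leftrightarrow\cn{wPH_q}+\cn{FK}\Leftrightarrow\cn{LLE},
\]
where (FK) is the Faber--Krahn inequality. Under a pointwise tail estimate (TJ) on the jumps, these conditions are also equivalent to parabolic H\"older regularity (PHR) together with exit time estimates (E), and, by Grigor'yan, Hu and Hu \cite{ghh}, to $\cn{PI}+\cn{Gcap}$.

Two later works are close to ours. Cho and Kim \cite{ck} characterize H\"older regularity by weighted functional inequalities, under a weighted tail condition. Murugan \cite{mur} derives the cutoff Sobolev inequality from \cn{cap_\le} for pure jump forms whose kernel has two-sided stable-like bounds. He leaves open the corresponding questions for PHI and for diffusions with jumps.

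In this paper we assume only volume doubling and the absence of killing, and prove
\[
\cn{wPH_q}\Leftrightarrow\cn{LLE},\qquad
\cn{PHR}\Leftrightarrow\cn{wPH_q}+\cn{ATJ}\Leftrightarrow\cn{PI}+\cn{cap_\le}+\cn{ATJ}.
\]
The averaged tail estimate (ATJ) is strictly weaker than (TJ), and it is part of the equivalence rather than a standing assumption. Thus (FK) and (E) disappear, and (Gcap) is replaced by \cn{cap_\le}. The question in \cite{mur} on PHI for pure jump forms is answered as a corollary. One might hope that $\cn{PI}+\cn{cap_\le}$ alone characterizes the weak Harnack inequality. We show that this is false, and that no condition which is stable under bounded changes of the jump measure can characterize it.

The two characterizations are proved in Sections \ref{S3} and \ref{S4}. The latter section relies on the Whitney blending idea of \cite{eb}, first used for jumps in \cite{mur}. We carry it out without any pointwise bound on the jump measure, and insert it directly into a De Giorgi iteration. Section \ref{S5} treats elliptic conditions, and Section \ref{S6} contains the counterexample.

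\section{Notions and main results}

Let $(M,d)$ be a separable metric space with precompact balls, and $\mu$ a Radon measure of full support. Balls are open and carry their center and radius. Unless stated otherwise, $B=B(x_0,R)$. We write $\lambda B=B(x_0,\lambda R)$, $V(x,r)=\mu(B(x,r))$ and $f_B=\fint_Bf\,d\mu$. We always assume \emph{volume doubling}:
\begin{equation}\tag{VD}
\frac{V(x,R)}{V(y,r)}\le C\Big(\frac{R+d(x,y)}r\Big)^\alpha\qquad(0<r\le R).
\end{equation}
We fix a \emph{scale} $W$. This means that each $W(x,\cdot)$ is continuous and strictly increasing, and that for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{W}
C^{-1}(R/r)^{\beta_1}\le\frac{W(x,R)}{W(y,r)}\le C(R/r)^{\beta_2}\qquad(0<r\le R,\ d(x,y)\le R).
\end{equation}
Put $W(B)=W(x_0,R)$. Enlarging $\alpha$, we assume $\nu:=\beta_1/\alpha\le1$.

Fix any $\Rb\in(0,\infty]$; the choice in \cite{liu} is $2\operatorname{diam}M$. A ball is \emph{admissible} if its radius is less than $\Rb$. A statement holds \emph{for small balls} if, for some $\sigma\in(0,1]$, it holds with uniform constants for all balls of radius less than $\sigma\Rb$. An \emph{$s$-cover} of $B$ is the family of balls $b_i=B(x_i,s)$ centered at a maximal $s$-separated subset of $B$. For each fixed $K$ the balls $Kb_i$ have bounded overlap.

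Let $(\E,\F)$ be a regular Dirichlet form on $L^2(M,\mu)$ without killing part. It extends to $\F'=\F+\mathbb R$, whose elements are always taken quasi-continuous, and
\[
\E(f):=\E(f,f)=\Gamma(f)(M)+\int_{M\times M}(f(x)-f(y))^2dj .
\]
Here $\Gamma$ is the energy measure of the strongly local part and $j$ is the symmetric jump measure. Set $\E_a(f,g)=\E(f,g)+a(f,g)$ and
\begin{align*}
\D_A(f)&=\Gamma(f)(A)+\int_{A\times A}(f(x)-f(y))^2dj,\\
\E(f;A)&=\Gamma(f)(A)+\int_{(A\times M)\cup(M\times A)}(f(x)-f(y))^2dj .
\end{align*}
For open $\Omega$, let $\F(\Omega)=\{f\in\F:f=0\text{ q.e.\ off }\Omega\}$, and let $\cut(U,\Omega)$ consist of all $\phi\in\F(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ q.e.\ on $U$. The semigroup and resolvent of $(\E,\F(B))$ are $P^B_t$ and $G^B_a=\int_0^\infty e^{-at}P^B_tdt$, and $G^B=G^B_0$. They act on restrictions to $B$, and their values are extended by zero. They increase with $B$, and $P_t^B1$ decreases with $t$.

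We use the following standard facts from \cite{fot,cf}. The measures $\Gamma(f)$ and $j(\cdot\times M)$ charge no set of zero capacity. An inequality between quasi-continuous functions that holds a.e.\ on an open set holds q.e.\ there. The chain and Leibniz rules hold for $\Gamma$, and $\Gamma(f)$ charges no level set of $f$ \cite[Theorem 4.3.8]{cf}. We have $\E(f,f_+)\ge\E(f_+)$ and $\E(f\vee g)\le\E(f)+\E(g)$. If $f\in\F'$ and $0\le f\le g\in\F(\Omega)$, then $f\in\F(\Omega)$.

A uniformly bounded function $u:(t_1,t_2]\to\F'$ is \emph{supercaloric} on $(t_1,t_2]\times B$ if $t\mapsto u(t)|_B\in L^2(B)$ is weakly continuous and, outside a finite set of times, is weakly differentiable with
\[
(\partial_tu,\varphi)+\E(u,\varphi)\ge0\qquad\text{for all }0\le\varphi\in\F(B).
\]
It is \emph{caloric} if $\pm u$ are supercaloric. Time-independent functions give the notions of (super/sub)harmonicity. Unless a set is specified, bounds such as $u\ge0$ refer to all of $M$. On a cylinder, $\esup u$ means $\sup_t\esup_xu$, and similarly for $\einf$; also $\eosc=\esup-\einf$. For bounded $f$ the function $P^B_tf$ is caloric in $B$ for $t>0$, and
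\[
u_B(t):=1\quad(t\le0),\qquad u_B(t):=P^B_t1\quad(t>0)
\]
is caloric in $B$ at all times.

In the following conditions, $B$ runs over admissible balls unless stated otherwise, and all constants are positive and independent of $B$.

\begin{itemize}
\item \cn{ATJ}, the \emph{averaged tail estimate of the jump measure}: there are $C,\gamma$ such that
\[
j\big(B(x,r)\times B(x,R)^c\big)\le C\Big(\frac rR\Big)^\gamma\frac{V(x,r)}{W(x,r)}\qquad(x\in M,\ 0<2r\le R<\Rb).
\]
\item \cn{cap_\le}: some $\phi\in\cut(\frac14B,B)$ satisfies $\E(\phi)\le C\mu(B)/W(B)$.
\item \cn{PI}: there is $\Lambda\ge1$ such that $\int_B(f-f_B)^2d\mu\le CW(B)\D_{\Lambda B}(f)$ for $f\in\F'$, whenever $\Lambda B$ is admissible. By truncation, it suffices to consider bounded $f$.
\item \cn{S}: there are $\varepsilon,\delta$ such that $P^B_t1\ge\varepsilon$ on $\frac14B$ for $t\le\delta W(B)$.
\item \cn{S^*}: there are $C,\theta$ such that $1-P^B_t1\le C(t/W(B))^\theta$ on $\frac14B$ for $t>0$.
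\item \cn{E_\le}: $G^B1\le CW(B)$ for small balls. Condition \cn{E} requires in addition that $G^B1\ge cW(B)$ on $\frac14B$ for these balls.
\item \cn{LLE}: $P^B_t$ has a density $p^B_t$, and there are $c$ and $\delta_L<1$ such that, for $0<r\le\delta_LR$ and $t=W(x_0,r)$,
\[
p^B_t(x,y)\ge c/V(x_0,r)\qquad\text{for a.e.\ }x,y\in B(x_0,\delta_Lr).
\]
\item \cn{PHR}: there are $C,\theta$ such that, if $0\le u\le1$ is caloric on $(t_0-W(B),t_0]\times B$, then
\[
\eosc_{(t_0-W(x_0,r),t_0]\times B(x_0,r)}u\le C(r/R)^\theta\qquad(0<r\le R).
\]
Its restriction to harmonic functions is \cn{EHR}.
\end{itemize}

Given $\delta>0$ and $\lambda\in(0,1)$, put $w=\delta W(\lambda B)$ and
\[
Q=(0,4w]\times B,\qquad Q_-=(w,2w]\times\lambda B,\qquad Q_+=(3w,4w]\times\lambda B .
\]
\begin{itemize}
\item \cn{wPH_q}: there are $\delta,\lambda,C$ such that every supercaloric $u\ge0$ on $Q$ satisfies
\[
\Big(\fint_{Q_-}u^q\,dt\,d\mu\Big)^{1/q}\le C\einf_{Q_+}u .
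\]
We write \cn{wPH} if this holds for some $q\in(0,1]$, and \cn{wEH} for the restriction of \cn{wPH} to superharmonic functions.
\item \cn{GL}, the \emph{qualitative growth lemma}: there are $\delta,\lambda$ and, for each $\eta\in(0,1]$, a number $\varepsilon(\eta)>0$ with the following property. If $u\ge0$ is caloric on $Q$ and $u\ge1$ on a fraction at least $\eta$ of $Q_-$, then $\einf_{Q_+}u\ge\varepsilon(\eta)$.
\end{itemize}

Our main results are the following.

\begin{theorem}\label{T1}
For a regular Dirichlet form without killing on a space satisfying \cn{VD}, the following are equivalent:
\[
\mathrm{(i)}\ \cn{wPH_1}\qquad\mathrm{(ii)}\ \cn{wPH}\qquad\mathrm{(iii)}\ \cn{GL}\qquad\mathrm{(iv)}\ \cn{LLE}\qquad\mathrm{(v)}\ \cn{PI}+\cn{S}.
\]
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Chebyshev's inequality. Propositions \ref{GL} and \ref{LW} give (iii)$\Rightarrow$(iv)$\Rightarrow$(i). Lemmas \ref{basic} and \ref{minor} give (iv)$\Rightarrow$(v), and Proposition \ref{PS} gives the converse.
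\end{proof}

\begin{theorem}\label{T2}
In the same setting, the following are equivalent:
\[
\mathrm{(i)}\ \cn{PHR}\qquad\mathrm{(ii)}\ \cn{wPH}+\cn{ATJ}\qquad\mathrm{(iii)}\ \cn{PI}+\cn{cap_\le}+\cn{ATJ}\qquad\mathrm{(iv)}\ \cn{PI}+\cn{S^*}.
\]
\end{theorem}
\begin{proof}
We use Theorem \ref{T1} and the obvious implication $\cn{S^*}\Rightarrow\cn{S}$ throughout. Then (ii)$\Rightarrow$(iii) by Lemma \ref{basic}, (iii)$\Rightarrow$(iv) by Proposition \ref{surv}, and (iv)$\Rightarrow$(ii) by Proposition \ref{nec}. Finally, (i)$\Leftrightarrow$(iv) by Propositions \ref{HL} and \ref{LH}.
\end{proof}

For the elliptic conditions we need \emph{reverse volume doubling} \cn{RVD}: for some $c,\alpha'>0$, we have $V(x,R)\ge c(R/r)^{\alpha'}V(x,r)$ whenever $0<r\le R<\Rb$.

\begin{theorem}\label{T3}
If \cn{RVD} also holds, then
\[
\cn{wPH}\Leftrightarrow\cn{wEH}+\cn{E}\Leftrightarrow\cn{wEH}+\cn{cap_\le}+\cn{E_\le},\qquad\cn{PHR}\Leftrightarrow\cn{EHR}+\cn{E}.
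\]
\end{theorem}
\begin{proof}
The implications from left to right follow from Theorems \ref{T1} and \ref{T2} and Lemmas \ref{basic} and \ref{exit}. For the converses, add Propositions \ref{ell1} and \ref{ell2}.
\end{proof}

Condition (iii) of Theorem \ref{T2} is unchanged if $\Gamma$ and $j$ are replaced by comparable measures. Hence \cn{PHR} is stable in this sense. The next theorem, proved in Section \ref{S6}, shows that \cn{wPH} is not.

\begin{theorem}\label{T4}
On $\mathbb R^3$ with Lebesgue measure, $W(x,r)=r^2$ and $\Rb=\infty$, there is a symmetric measure $dj=J(x,dy)dx$ such that
\[
\E^\kappa(f)=\int|\nabla f|^2dx+\kappa\int(f(x)-f(y))^2dj,\qquad f\in H^1(\mathbb R^3),
\]
is a regular Dirichlet form satisfying \cn{PI} and \cn{cap_\le} for every $\kappa>0$. It satisfies \cn{wPH} for all sufficiently small $\kappa$, but for no $\kappa\ge22$. It satisfies \cn{PHR} for no $\kappa>0$.
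\end{theorem}

Let us compare these statements with \cite{liu}. Our Harnack and H\"older conditions concern globally non-negative or globally bounded functions, and carry a superscript $0$ there. The proof of Proposition \ref{GL} uses only multiples of $u_B$ and $P^B_t1_A$, so it applies to every version of the weak parabolic Harnack inequality and of the parabolic growth lemma in \cite{liu}. Conversely, in the setting of that paper \cn{LLE} implies the versions with tails \cite[Theorem 2.1]{liu}. Thus the Faber--Krahn and Nash inequalities can be deleted from that theorem.

Next recall two conditions on jumps. Condition \cn{TJ} says that $dj=J(x,dy)d\mu(x)$ with $J(x,B(x,R)^c)\le C/W(x,R)$. Condition \cn{UJS} says that $j$ has a density which satisfies $J(x,y)\le C\fint_{B(x,r)}J(z,y)d\mu(z)$ for a.e.\ $x,y$ and all $r\le d(x,y)/2$.

\begin{corollary}
If \cn{TJ} or \cn{UJS} holds, then
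\[
\cn{wPH}\Leftrightarrow\cn{LLE}\Leftrightarrow\cn{PHR}\Leftrightarrow\cn{PI}+\cn{cap_\le}.
\]
In the setting of \cite{ckw} (a pure jump form with $dj=J(x,dy)d\mu(x)$, conditions \cn{VD} and \cn{RVD}, $\Rb=\infty$, and $W$ independent of $x$), the parabolic Harnack inequality of that paper satisfies
\[
\cn{PHI}\Leftrightarrow\cn{PI}+\cn{cap_\le}+\cn{UJS}.
\]
\end{corollary}
\begin{proof}
Each of the four conditions implies \cn{cap_\le}. Under \cn{UJS} and \cn{cap_\le}, estimate \eqref{crit} below gives, for a.e.\ $x$ and $R<\Rb$,
\[
J(x,B(x,R)^c)\le\frac{C\,j(B(x,R/2)\times B(x,R)^c)}{V(x,R/2)}\le\frac C{W(x,R)}.
\]
In both cases, therefore, the left side of \cn{ATJ} is at most $CV(x,r)/W(x,R)$. So \cn{ATJ} holds with $\gamma=\beta_1$, and Theorems \ref{T1} and \ref{T2} apply. The last assertion follows from the equivalence $\cn{PHI}\Leftrightarrow\cn{LLE}+\cn{UJS}$ in the main theorem of \cite{ckw}, where \cn{LLE} is called NDL.
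\end{proof}

\begin{example}
On $\mathbb R^3$ with $W=r^2$ and $|e|=1$, consider
\[
\E(f)=\int|\nabla f|^2dx+\int_{B(0,1)}\int_{B(3e,1)}\frac{(f(x)-f(y))^2}{|x|}\,dy\,dx .
\]
Condition \cn{TJ} fails near the origin. However, no jump is longer than $5$, and $j(B(x,r)\times M)\le C(r^2\wedge1)$. Hence \cn{PI}, \cn{cap_\le} and \cn{ATJ} with $\gamma=1$ hold, and so do \cn{wPH} and \cn{PHR}.
\end{example}

Below, $C$ and $c$ denote positive constants that depend only on the constants in the hypotheses and may vary between occurrences.

\section{Proof of Theorem \ref{T1}}\label{S3}

We start with three lemmas of a standard nature.

\begin{lemma}\label{kato}
\emph{(a)} Let $0\le f\in\F'$, $0\le v\in\F(B)$ and $g\in L^2(B)$, with $\E(v,\varphi)=(g,\varphi)$ for all $\varphi\in\F(B)$. Then $\E(f,v)\le\int_{\{v>0\}}fg\,d\mu$.

\emph{(b)} If $u\ge0$ is supercaloric on $(t_1,t_2]\times B$, then $u(t)\ge P^B_{t-s}u(s)$ for $t_1<s<t\le t_2$.
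\end{lemma}
\begin{proof}
(a) Put $h=(f-nv)_+$. From $\E(h,f-nv)\ge\E(h)$ we get $n\E(h,v)\le\E(h,f)-\E(h)\le\E(f)/4$. Since $f-h=f\wedge nv\in\F(B)$, it follows that $\E(f,v)\le(f\wedge nv,g)+\E(f)/(4n)$. Let $n\to\infty$.

(b) Let $v_\tau=P^B_\tau f$ with $0\le f\in L^2(B)$. The two-sided derivative $\partial_\tau v_\tau$ vanishes a.e.\ on $\{v_\tau=0\}$. By (a), the continuous function $s'\mapsto(u(s'),v_{t-s'})$ on $[s,t]$ has derivative at least $(\partial_{s'}u,v_{t-s'})+\E(u,v_{t-s'})\ge0$ outside a finite set. Compare its values at the endpoints.
\end{proof}

\begin{lemma}\label{basic}
\emph{(a)} If, for some $\varepsilon,\delta,\lambda>0$, we have $P^B_{\delta W(B)}1\ge\varepsilon$ on $\lambda B$ for small balls, then \cn{S} holds.

\emph{(b)} $\cn{LLE}\Rightarrow\cn{S}\Rightarrow\cn{cap_\le}$.

\emph{(c)} Assume \cn{cap_\le}. For admissible $B$ and $R',r\in(0,R]$, there is $\chi\in\cut(B(x_0,R'),B(x_0,R'+r))$ with $\E(\chi)\le C(R/r)^{\beta_2}\mu(B)/W(B)$. In particular,
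\begin{equation}\label{crit}
j(B\times(2B)^c)\le C\mu(B)/W(B).
\end{equation}
\end{lemma}
\begin{proof}
For (a), apply the hypothesis to the balls $B(x,\sigma R/2)\subset B$ with $x\in\frac14B$. Integrating \cn{LLE} with $r=\delta_LR$ then gives \cn{S}. Under \cn{S},
\begin{equation}\label{res}
v:=aG^B_a1\ge c\quad\text{on }\tfrac14B,\qquad\text{where }a=1/W(B).
\end{equation}
Since $\E(v)\le a\mu(B)$, the function $(v/c)\wedge1$ proves \cn{cap_\le}. For (c), take an $r/4$-cover $\{b_i\}$ of $B(x_0,R')$, and let $\chi$ be the maximum of the cutoffs for $(b_i,4b_i)$.
\end{proof}

Estimate \eqref{crit} is \cn{ATJ} with $\gamma=0$. Consequently, under \cn{cap_\le} it suffices to check \cn{ATJ} for small balls $B(x,R)$ and sufficiently small $r/R$.

\begin{lemma}\label{nash}
Assume \cn{PI}. For admissible $B$ and $f\in\F(B)$,
\begin{equation}\label{FK}
\|f\|_2^2\le C\Big(\frac{\mu(f\ne0)}{\mu(B)}\Big)^\nu\big(W(B)\E(f)+\|f\|_2^2\big).
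\end{equation}
Moreover, $p^B_t$ exists and $p^B_t\le C\mu(B)^{-1}(W(B)/t)^{1/\nu}e^{t/W(B)}$.
\end{lemma}
\begin{proof}
Put $Y=W(B)\E(f)+\|f\|_2^2$. Summing \cn{PI} over an $sR/\Lambda$-cover of $B$ gives
\[
\|f\|_2^2\le Cs^{\beta_1}Y+Cs^{-\alpha}\|f\|_1^2/\mu(B)
\]
for $s\le1$, and this is trivial for $s>1$. Optimizing in $s$ gives the Nash inequality $\|f\|_2^{2+2\nu}\le CY(\|f\|_1^2/\mu(B))^\nu$. It implies \eqref{FK} by Cauchy--Schwarz, and the kernel bound by \cite[Theorem 2.1]{cks}.
\end{proof}

We write ``$T\succeq c$ on $b$'' if $(Tf,g)\ge c$ for all probability densities $f,g\in L^2(b)$. For a sub-Markovian operator $T$, this means that its kernel dominates $c\,\mu\otimes\mu$ on $b\times b$. The next lemma produces such a bound with no upper bound on the kernel. This is what makes (FK) unnecessary.

\begin{lemma}\label{square}
Let $T$ be a symmetric sub-Markovian operator on $L^2(B)$, and $b\subset B$ a ball. Then $T^2\succeq\varepsilon^2/(4\mu(B))$ on $b$ in each of the following cases:

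\emph{(a)} $T1_A\ge\varepsilon$ on $b$ for every $A\subset b$ with $\mu(A)\ge\mu(b)/4$;

\emph{(b)} $T1\ge\varepsilon$ on $b$, and $\eosc_bTh\le\varepsilon/2$ whenever $0\le h\le1$.
\end{lemma}
\begin{proof}
Let $f,g\in L^2(b)$ be probability densities.

(a) The set $A=b\cap\{Tf<\varepsilon/\mu(b)\}$ has measure less than $\mu(b)/4$, since otherwise $\varepsilon\le(f,T1_A)=\int_ATf<\varepsilon$. The same holds for $g$. So $Tf\wedge Tg\ge\varepsilon/\mu(b)$ on half of $b$, and $(Tf,Tg)\ge\varepsilon^2/(2\mu(b))$.

(b) With $h=1_{\{Tf>Tg\}}$ we have $\int(Tf-Tg)_+=(f-g,Th)\le\varepsilon/2$, while $\int Tf\ge\varepsilon$. Hence $\int Tf\wedge Tg\ge\varepsilon/2$, and Cauchy--Schwarz gives the claim.
\end{proof}

\begin{lemma}\label{green}
Suppose that for small balls $B$ there are $a\ge0$ and $0<N\le CW(B)$ such that $T=G^B_a/N$ satisfies $T1\le1$, and $T^k\succeq c/\mu(B)$ on $\lambda B$ for $k=1$ or $k=2$. Then \cn{PI} holds.
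\end{lemma}
\begin{proof}
Let $f\in\F'$ be bounded, $G=G^B_a$ and $u=G1$. The ground state identity reads
\[
\E_a(uf)-\E_a(u,uf^2)=\int u^2d\Gamma(f)+\int u(x)u(y)(f(x)-f(y))^2dj\le N^2\D_B(f).
\]
Here $\E_a(u,uf^2)=(u,f^2)$, and $\E_a(uf)\ge2\E_a(uf,Gf)-\E_a(Gf)=2(u,f^2)-(f,Gf)$. Put
\[
I_k=(f^2,T^k1)-(f,T^kf)=\frac12\iint(f(x)-f(y))^2\,T^k(x,dy)d\mu(x).
\]
We have shown that $I_1\le N\D_B(f)$. The triangle inequality, symmetry and $T1\le1$ give $I_2\le4I_1$. Finally, the hypothesis gives $I_k\ge c\int_{\lambda B}(f-f_{\lambda B})^2d\mu$.
\end{proof}

The following reduction is a variant of \cite[Lemma 3.1]{liu}.

\begin{lemma}\label{minor}
Suppose that, for some positive constants $\tau,\kappa,\lambda,c$,
\begin{equation}\label{M}
P^B_{\tau W(\kappa B)}\succeq c/\mu(B)\ \text{ on }\lambda B\qquad\text{for small balls}.
\end{equation}
Then \cn{LLE} and \cn{PI} hold. In particular, $\cn{LLE}\Rightarrow\cn{PI}$.
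\end{lemma}
\begin{proof}
Let $B$ be admissible, $r\le\delta_LR$ and $t=W(x_0,r)$. Define $r'$ by $\tau W(x_0,\kappa r')=t$; then $r'\asymp r$ by \eqref{W}. If $\delta_L$ is small, then $r'\le\sigma R$ and $\delta_Lr\le\lambda r'$. So \eqref{M} for $B(x_0,r')$ gives $P^B_t\succeq c/V(x_0,r)$ on $B(x_0,\delta_Lr)$.

Integrate this over $\frac12W(\delta_LB)\le t\le W(\delta_LB)$. With $a=1/W(B)$, we get $aG^B_a\succeq c/\mu(B)$ on a fixed multiple of $B$. Lemma \ref{green} gives \cn{PI}. Then $p^B_t$ exists by Lemma \ref{nash}, and \cn{LLE} follows.
\end{proof}

\begin{proposition}\label{LW}
$\cn{LLE}\Rightarrow\cn{wPH_1}$.
\end{proposition}
\begin{proof}
We follow \cite[Proposition 3.5]{liu}. Choose $\delta$ so large that always $\delta W(x,r)\ge W(x,r/\delta_L)$, and then $\lambda$ so small that $3\delta W(\lambda B)\le W(\delta_LB)$. If $w<s\le2w$ and $3w<t\le4w$, then $t-s=W(x_0,r)$ with $\lambda R/\delta_L\le r\le\delta_LR$. By Lemma \ref{kato}(b) and \cn{LLE}, $u(t)\ge c\fint_{\lambda B}u(s)d\mu$ on $\lambda B$. Average over $s$.
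\end{proof}

The next two proofs use a consequence of symmetry: for $A\subset B$,
\begin{equation}\label{ret}
(P^B_t1_A,1_A)=\|P^B_{t/2}1_A\|_2^2\ge\frac1{\mu(B)}\Big(\int_AP^B_{t/2}1\,d\mu\Big)^2 .
\end{equation}

\begin{proposition}\label{GL}
$\cn{GL}\Rightarrow\cn{LLE}$.
\end{proposition}
\begin{proof}
As in \cite[Lemma 3.8]{liu}, apply \cn{GL} to $u_B(t-2w)$. This gives $P^B_{2w}1\ge\varepsilon(1)$ on $b=\lambda B$.

Let $A\subset b$ with $\mu(A)\ge\mu(b)/4$, and put $u(t)=P^B_t1_A$. By \eqref{ret}, the average of $u$ over $Q_-$ is at least a constant $c>0$. Since $u\le1$, we have $u\ge c/2$ on a fraction at least $c/2$ of $Q_-$. So \cn{GL} gives $P^B_{4w}1_A\ge c'$ on $b$. Lemma \ref{square}(a) now yields \eqref{M} at time $8w$.
\end{proof}

\begin{proposition}\label{PS}
$\cn{PI}+\cn{S}\Rightarrow\cn{LLE}$.
\end{proposition}
\begin{proof}
Let $\varepsilon,\delta$ be the constants in \cn{S}. Let $B$ be admissible and $D=K^{-1}B$, where $K\ge4\Lambda$ will be chosen in step (3). The constants in steps (1) and (2) do not depend on $K$. Fix probability densities $f,g\in L^2(\frac14D)$.

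(1) Put $t_0=\delta W(D)$. The function $P^D_{t_0}f$ has integral at least $\varepsilon$, and is at most $C/\mu(D)$ by Lemma \ref{nash}. The same holds for $g$. Hence there are a constant $\eta>0$ and sets $A,A'\subset D$ of measure at least $\eta\mu(D)$ such that
\begin{equation}\label{AA}
P^D_{t_0}f\ge\frac{\varepsilon1_A}{2\mu(D)},\qquad P^D_{t_0}g\ge\frac{\varepsilon1_{A'}}{2\mu(D)}.
\end{equation}

(2) We connect $A$ to $A'$ by Moser's logarithmic estimate. Let $\Omega=4\Lambda D$, $a=1/W(D)$ and $u=aG^\Omega_a1_A\in[0,1]$. By \cn{cap_\le} there is $\phi\in\cut(\Lambda D,\Omega)$ with $\E_a(\phi)\le Ca\mu(D)$. Then
\[
\mu(A)^2=\E_a(G^\Omega_a1_A,\phi)^2\le C\mu(D)(u,1_A).
\]
So $\mu(D\cap\{u\ge c_1\})\ge c_1\mu(D)$ for a constant $c_1>0$.

For $\xi>0$ put $U=u+\xi$. We have
\[
(U(x)-U(y))\Big(\frac{\phi^2}U(x)-\frac{\phi^2}U(y)\Big)=(\phi(x)-\phi(y))^2-U(x)U(y)\Big(\frac\phi U(x)-\frac\phi U(y)\Big)^2 .
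\]
For $x,y\in\Lambda D$, the subtracted term is at least $(\log U(x)-\log U(y))^2$. The chain rule gives the analogous statement for $\Gamma$. Therefore
\[
0\le\E_a(u,\phi^2/U)\le\E_a(\phi)-\D_{\Lambda D}(\log U).
\]
By \cn{PI}, $\fint_D\fint_D(\log U(x)-\log U(y))^2\le C$. For $\xi<c_1/2$ this gives
\[
\mu(D\cap\{u\le\xi\})\le\frac{C\mu(D)}{c_1\log^2(c_1/2\xi)} .
\]
Fix $\xi$ so that the right side is at most $\eta\mu(D)/2$. With $c_2=\xi\eta/4$ we obtain
\[
\int_0^\infty ae^{-as}(P^\Omega_s1_A,1_{A'})\,ds=(u,1_{A'})\ge2c_2\mu(D).
\]
Since $(P^\Omega_s1_A,1_{A'})\le\mu(D)$, some $s\le W(D)\log(1/c_2)$ satisfies $(P^\Omega_s1_A,1_{A'})\ge c_2\mu(D)$. For this $s$, the set $A''=A'\cap\{P^\Omega_s1_A\ge c_2/2\}$ has measure at least $c_2\mu(D)/2$.

(3) Choose $K$ so large that $t:=\delta W(B)\ge2t_0+W(D)\log(1/c_2)$. By \eqref{AA}, step (2), \eqref{ret} and \cn{S} for $B$,
\[
(P^B_tf,g)\ge\frac c{\mu(D)^2}(P^B_{t-2t_0}1_A,1_{A'})\ge\frac {c'}{\mu(D)^2}(P^B_{t-2t_0-s}1_{A''},1_{A''})\ge\frac {c''}{\mu(B)}.
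\]
This is \eqref{M}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Up to and including Proposition \ref{surv}, we assume \cn{PI}, \cn{cap_\le} and \cn{ATJ}. The first lemma replaces pointwise bounds on the jumps. It follows from the usual telescoping proof of a trace inequality; compare Anttila's use of a similar decay condition for the energy of cutoff functions \cite{ant}.

\begin{lemma}\label{trace}
Let $b=B(z,r)$, $4r\le D<\Rb$ and $2\Lambda r<\Rb$. For $f\in\F$,
\[
\int_{b\times B(z,D)^c}(f(x)-f_b)^2dj(x,y)\le C(r/D)^\gamma\,\D_{3\Lambda b}(f).
\]
\end{lemma}
\begin{proof}
Let $m(A)=j((A\cap b)\times B(z,D)^c)$. By regularity and Fatou's lemma we may assume that $f$ is continuous. Put $f_0=f_b$ and $f_k(x)=f_{B(x,2^{-k}r)}$ for $k\ge1$.

Fix $k\ge0$ and $s=2^{-k}r$. Take an $s$-cover $\{b_i\}$ of $b$, using $b$ alone if $k=0$. On $b\cap b_i$, both $f_k$ and $f_{k+1}$ are averages over subsets of $2b_i$ of measure at least $c\mu(b_i)$. So \cn{PI} and \cn{ATJ} give
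\[
\sup_{b\cap b_i}|f_{k+1}-f_k|^2\le C\frac{W(b_i)}{\mu(b_i)}\D_{2\Lambda b_i}(f),\qquad
m(b_i)\le j(b_i\times B(x_i,D/2)^c)\le C\Big(\frac sD\Big)^\gamma\frac{\mu(b_i)}{W(b_i)}.
\]
By bounded overlap, $\|f_{k+1}-f_k\|^2_{L^2(m)}\le C2^{-k\gamma}(r/D)^\gamma\D_{3\Lambda b}(f)$. Take square roots and sum over $k$.
\end{proof}

Next comes our version of Whitney blending \cite{eb,mur}. We average at a variable scale that is bounded from below. All sums are then finite, so no description of the domain $\F$ is needed. Put $L=26\Lambda$.

\begin{lemma}\label{smooth}
Let $\rho:M\to(0,\infty)$ be $L^{-1}$-Lipschitz, with $\inf\rho>0$ and $L\sup\rho<\Rb$. For every $f\in\F$ with bounded support there is $\tilde f\in\F$ such that
\begin{gather}
\E(\tilde f)+\int\frac{(\tilde f-f)^2(x)}{W(x,\rho(x))}d\mu(x)\le C\E(f),\label{sm1}\\
\tilde f(x)^2\le\frac C{V(x,\rho(x))}\int_{B(x,6\rho(x))}f^2d\mu\quad\text{for q.e.\ }x.\label{sm2}
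\end{gather}
The constant $C$ does not depend on $\rho$.
\end{lemma}
\begin{proof}
Choose a maximal set $\{x_i\}$ with $d(x_i,x_k)\ge\rho_i\wedge\rho_k$ for $i\ne k$, where $\rho_i=\rho(x_i)$. It is locally finite, and the balls $B_i=B(x_i,\rho_i)$ cover $M$. On $B_i^*=13\Lambda B_i$ we have $\rho_i/2\le\rho\le3\rho_i/2$. So the balls $B_i^*$ containing a given point have comparable radii and separated centers, and their number is bounded by (VD).

Write $k\sim i$ if $2B_k$ meets $4B_i$. In that case $\rho_i/3\le\rho_k\le3\rho_i$ and $B_k\subset13B_i$. The number of such $k$ is bounded.

Take $\chi_i\in\cut(B_i,2B_i)$ from Lemma \ref{basic}(c), and put $\psi_i=\chi_i\prod_{k<i}(1-\chi_k)$. Then $\sum_i\psi_i=1$. Only factors with $k\sim i$ matter, so $\E(\psi_i)\le C\mu(B_i)/W(B_i)$. Define
\[
\tilde f=\sum_if_{B_i}\psi_i .
\]
This sum is finite, and \eqref{sm2} follows from Jensen's inequality.

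On $4B_i$ we have $\tilde f-f_{B_i}=\sum_{k\sim i}(f_{B_k}-f_{B_i})\psi_k$. By \cn{PI} on $13B_i$, each coefficient has square at most $CW(B_i)\mu(B_i)^{-1}\D_{B_i^*}(f)$. Hence
\begin{equation}\label{sm3}
\D_{4B_i}(\tilde f)+\frac{\mu(B_i)}{W(B_i)}\esup_{B_i}|\tilde f-f_{B_i}|^2\le C\D_{B_i^*}(f).
\end{equation}
Write $\tilde f-f=(\tilde f-f_{B_i})-(f-f_{B_i})$. Use \eqref{sm3} and \eqref{crit} for the first term, and \cn{PI} and Lemma \ref{trace} for the second. This gives
\begin{equation}\label{sm4}
\frac1{W(B_i)}\int_{B_i}(\tilde f-f)^2d\mu+\int_{B_i\times(4B_i)^c}(\tilde f-f)^2(x)\,dj\le C\D_{B_i^*}(f).
\end{equation}
The set of pairs lying in no $4B_i\times4B_i$ is symmetric, and is contained in $\bigcup_iB_i\times(4B_i)^c$. On this set we write $\tilde f=f+(\tilde f-f)$, and obtain
\[
\E(\tilde f)\le\sum_i\D_{4B_i}(\tilde f)+3\E(f)+6\sum_i\int_{B_i\times(4B_i)^c}(\tilde f-f)^2(x)\,dj .
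\]
Since $\sum_i\D_{B_i^*}(f)\le C\E(f)$, estimates \eqref{sm3} and \eqref{sm4} prove \eqref{sm1}.
\end{proof}

\begin{lemma}\label{cutoff}
There are $C,p>0$ with the following property. Let $B$ be admissible, $R',r>0$, $R'+r\le R$ and $\varepsilon\in(0,1]$. Let $g\in\F(B)$ with $0\le g\le1$, and $A=\{g=1\}$. Then there is $\phi\in\cut(B(x_0,R'),B(x_0,R'+r))$ such that
\[
\E(\phi;A)\le C\varepsilon\,\E(g)+C\Big(\frac R{\varepsilon r}\Big)^p\frac{\|g\|_2^2}{W(B)}.
\]
\end{lemma}
\begin{proof}
(1) We first treat $\varepsilon=1$, with exponent $\alpha+\beta_2$. Let $U=B(x_0,R')$, and let $\chi$ be the cutoff from Lemma \ref{basic}(c). For $0<s<r$, apply Lemma \ref{smooth} to $g$ with
\[
\rho(x)=L^{-1}\min\{s+d(x,U),\,r\},
\]
and call the result $g_s$. By \eqref{sm2}, $g_s$ vanishes off $2B$, and
\[
g_s^2\le\omega:=C(R/r)^\alpha\|g\|_2^2/\mu(B)\quad\text{on }\{d(\cdot,U)>r/2\}.
\]
If $\omega>1/4$, then $\phi=\chi$ has the required bound.

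Suppose that $\omega\le1/4$. By \eqref{sm1}, the functions $g_s$ are bounded in $(\F,\E_1)$, and converge to $g$ in $L^2(U)$ as $s\to0$. A weak limit point $g_*\in\F$ therefore satisfies
\[
\E(g_*)\le C\E(g),\qquad g_*=g\text{ on }U,\qquad g_*\le\tfrac12\text{ on }\{d(\cdot,U)>r/2\}.
\]
Both sets are open, so these relations hold q.e. Put
\[
\psi=\chi\wedge(2-2g),\qquad\phi=1\wedge\big((2g_*-1)_++\psi\big).
\]
Then $\phi=1$ on $U$, because $(2g-1)_++1\wedge(2-2g)=1$. Also $\phi=0$ off $B(x_0,R'+r)$. Since $\psi=0$ on $A$, we have $\Gamma(\psi)(A)=0$, and $|\psi(x)-\psi(y)|\le2|g(x)-g(y)|$ for $x\in A$. Hence $\E(\phi;A)\le8\E(g_*)+8\E(g)\le C\E(g)$.

(2) To gain the factor $\varepsilon$ we combine cutoffs on thinner annuli, in the spirit of \cite{ab}. Let $N=\lceil1/\varepsilon\rceil$ and $D=r/N$. For $1\le k\le N$, let $\phi_k$ be given by step (1) for the radii $R'+(k-1)D$ and $R'+kD$. Put $\phi=N^{-1}\sum_k\phi_k$.

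The measures $\Gamma(\phi_k)$ are carried by disjoint sets. If $d(x,y)<D$, then $\phi_k(x)\ne\phi_k(y)$ for at most two indices $k$. Thus
\begin{equation}\label{avg}
\E(\phi;A)\le\frac2{N^2}\sum_k\E(\phi_k;A)+2j\{(x,y):x\in A,\ d(x,y)\ge D\}.
\end{equation}
By step (1), the first term is at most $C\varepsilon\E(g)+C(R/D)^{\alpha+\beta_2}\|g\|_2^2/W(B)$.

For the second term, take an $s$-cover $\{b_i\}$ of $B$ with $s=\varepsilon^{1/\gamma}D/(8\Lambda)$. Use $1_A\le2(g-g_{b_i})^2+2g_{b_i}^2$ on $b_i\times B(x_i,D/2)^c$. By Lemma \ref{trace} and \eqref{crit}, the second term in \eqref{avg} is at most
\[
C\sum_i\Big(\varepsilon\,\D_{3\Lambda b_i}(g)+\frac{\mu(b_i)g_{b_i}^2}{W(b_i)}\Big)\le C\varepsilon\,\E(g)+C\Big(\frac Rs\Big)^{\beta_2}\frac{\|g\|_2^2}{W(B)}.\qedhere
\]
\end{proof}

In the following De Giorgi iteration the cutoffs serve as obstacles rather than multipliers. For this reason no tail terms appear.

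\begin{lemma}\label{DG}
There are $C,\theta>0$ such that, if $B$ is admissible and $0\le h\le1$ is subharmonic in $B$, then
\[
\esup_{\frac14B}h\le C\Big(\fint_{\frac12B}h^2d\mu\Big)^\theta .
\]
\end{lemma}
\begin{proof}
Fix $l\in(0,1)$. Put $l_n=(1-2^{-n})l$ and $B_n=\frac14(1+2^{-n})B$. We choose $\phi_n\in\cut(B_{n+1},B_n)$ inductively, and set
\[
f_n=(h-l_n-1+\phi_n)_+,\qquad m_n=\frac{\|f_n\|_2^2}{\mu(B)},\qquad Y_n=m_n+\frac{W(B)\E(f_n)}{\mu(B)},\qquad Z_n=Y_n^{1-\kappa}m_n^\kappa,
\]
where $\kappa=1/(1+p)$. Since $0\le f_n\le\phi_n$, we have $f_n\in\F(B)$. Subharmonicity gives $\E(f_n)\le\E(h+\phi_n,f_n)\le\E(\phi_n,f_n)$. By Cauchy--Schwarz,
\begin{equation}\label{obst}
\E(f_n)\le\E(\phi_n;\{f_n>0\}).
\end{equation}
Take $\phi_0$ from Lemma \ref{basic}(c). Then $Y_0\le C$ and $m_0\le\fint_{B/2}h^2d\mu$.

Suppose that $\phi_n$ has been chosen. If $m_n=0$, then $h\le l$ on $\frac14B$ and we stop. Otherwise let $d_n=l_{n+1}-l_n$, and take $\phi_{n+1}$ from Lemma \ref{cutoff} with
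\[
g=(f_n/d_n)\wedge1,\qquad\varepsilon=(m_n/Y_n)^\kappa .
\]
Where $f_{n+1}>0$, we have $\phi_n=1$ and $h>l_{n+1}$, hence $g=1$ and $f_{n+1}\le f_n$. In particular $m_{n+1}\le m_n\le Z_n$. Note that $\varepsilon Y_n=\varepsilon^{-p}m_n=Z_n$. So, with $K_n=C2^{(p+2)n}l^{-2}\ge1$, estimate \eqref{obst} and Lemma \ref{cutoff} give
\[
Y_{n+1}\le K_nZ_n .
\]
By \eqref{FK} and Chebyshev's inequality,
\[
m_{n+1}\le C(m_n/d_n^2)^\nu Y_{n+1}\le K_nZ_n^\nu Y_{n+1}.
\]
Together, these yield $Z_{n+1}\le K_n^2Z_n^{1+\kappa\nu}$. By induction, $Z_n$ tends to zero geometrically if $Z_0\le c\,l^{4/(\kappa\nu)}$ with $c$ small enough. In that case $h\le l$ on $\frac14B$, because $f_n\ge(h-l)_+$ there. Since $Z_0\le Cm_0^\kappa$, the lemma holds with $\theta=\kappa^2\nu/4$.
\end{proof}

\begin{proposition}\label{surv}
$\cn{PI}+\cn{cap_\le}+\cn{ATJ}\Rightarrow\cn{S^*}$.
\end{proposition}
\begin{proof}
Let $a=1/t$ and
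\begin{equation}\label{h}
h=1-aG^B_a1=\int_0^\infty ae^{-as}(1-P^B_s1)\,ds .
\end{equation}
Then $\E_a(h,\varphi)=0$ for $\varphi\in\F(B)$, so $h$ is subharmonic in $B$. Also $1-P^B_t1\le eh$. Take $\chi\in\cut(\frac12B,B)$ from Lemma \ref{basic}(c). On $\frac12B$ we have $0\le h\le\chi-aG^B_a\chi$. By the spectral theorem,
\[
\|\chi-aG^B_a\chi\|_2^2\le t\,\E(\chi)\le Ct\mu(B)/W(B).
\]
Now apply Lemma \ref{DG}.
\end{proof}

We now drop the assumptions made at the start of this section, and turn to the necessity of \cn{ATJ}.

\begin{lemma}\label{flux}
Assume \cn{S}. Let $B$ be admissible and $a=1/W(B)$. Let $0\le H\in\F'$ satisfy $H\le m$ on $B$, and $\E_a(H,\varphi)\ge0$ for $0\le\varphi\in\F(B)$. Then
\[
\int_{\frac14B\times M}(H(y)-m)_+\,dj(x,y)\le Cm\,\frac{\mu(B)}{W(B)}.
\]
\end{lemma}
\begin{proof}
Let $v=aG^B_a1$ and $f=(H-m)_+$. Since $fv=0$, the local part of $\E(f,v)$ vanishes. By Lemma \ref{kato}(a) with $g=a(1-v)$,
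\begin{align*}
2\int v(x)f(y)\,dj&=-\E(f,v)=\E(H\wedge m,v)-\E(H,v)\\
&\le a\int_BH(1-v)\,d\mu+a(H,v)\le am\mu(B).
\end{align*}
It remains to use \eqref{res}.
\end{proof}

\begin{proposition}\label{nec}
$\cn{S^*}\Rightarrow\cn{ATJ}$.
\end{proposition}
\begin{proof}
Let $B$ be admissible, $b=B(x_0,r)$ with $r\le R/16$, and $a=1/W(4b)$. The function $h$ in \eqref{h} equals $1$ off $B$. By \cn{S^*}, $h\le m:=C(r/R)^{\theta\beta_1}$ on $4b$. If $r/R$ is small enough, then $m\le1/2$, and Lemma \ref{flux} on $4b$ gives $j(b\times B^c)\le Cm\mu(b)/W(b)$. The other ratios $r/R$ are covered by \eqref{crit}.
\end{proof}

\begin{proposition}\label{HL}
$\cn{PHR}\Rightarrow\cn{S^*}+\cn{LLE}$.
\end{proposition}
\begin{proof}
Let $x\in\frac14B$, $B'=B(x,R/2)$ and $2t=W(x,r)$ with $r\le R/2$. Apply \cn{PHR} to $u_{B'}$ with $t_0=t$, and compare the times $0$ and $t$. On $B(x,r)$ we get
\[
1-P^B_t1\le1-P^{B'}_t1\le C(r/R)^\theta\le C(t/W(B))^{\theta/\beta_2}.
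\]
For larger $t$ this bound is trivial. So \cn{S^*} holds.

Fix $\kappa\in(0,1)$ such that $T=P^B_{W(\kappa B)}$ satisfies $T1\ge1/2$ on $\frac14B$. For $0\le h\le1$, apply \cn{PHR} to $P^B_th$ on $(0,W(\kappa B)]\times\kappa B$. This gives $\eosc_{\lambda B}Th\le C(\lambda/\kappa)^\theta\le1/4$ for a small fixed $\lambda$. Lemma \ref{square}(b) yields \eqref{M}.
\end{proof}

\begin{proposition}\label{LH}
$\cn{LLE}+\cn{S^*}\Rightarrow\cn{PHR}$.
\end{proposition}
\begin{proof}
We use the usual decay of oscillation, with \cn{S^*} controlling the tails. Let $u$ be as in \cn{PHR}, and let $K$ be large. Put $B_k=K^{-k}B$ and $Q_k=(t_0-W(B_k),t_0]\times B_k$. Let $a_0=0$ and $b_0=1$, and for $k\ge1$ let $a_k=\einf_{Q_k}u$ and $b_k=\esup_{Q_k}u$.

Fix $k$, and put $\tau=W(K^{-1/2}B_k)$ and $s=t_0-\frac34\tau$. For large $K$, every time $t$ of $Q_{k+1}$ satisfies $\tau/2\le t-s\le\tau$. By \cn{LLE} there are $c_0,c_1\in(0,1)$, independent of $K$, such that
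\[
p^{B_k}_{t-s}\ge c_1/\mu(D)\quad\text{on }D\times D,\qquad\text{where }D=c_0K^{-1/2}B_k\supset B_{k+1}.
\]
Put $\eta=1-c_1/2$, and assume that $b_i-a_i\le\eta^i$ for $i\le k$. On $(t_0-\tau,t_0]$ consider
\[
U(t)=u(t)-a_k+e(t),\qquad e(t)=\sum_{i=1}^k(a_i-a_{i-1})\big(1-P^{B_i}_{t-t_0+\tau}1\big).
\]
This function is caloric in $B_k$. It is non-negative on $M$. Indeed, at a point lying in exactly $m$ of the balls $B_1,\dots,B_k$, we have $u\ge a_m$ and $e\ge a_k-a_m$. On $Q_{k+1}$, condition \cn{S^*} gives, for large $K$,
\[
e\le C\sum_{i=1}^k\eta^{i-1}K^{-\theta\beta_1(k-i+1/2)}\le CK^{-\theta\beta_1/2}\eta^k\le\tfrac14c_1\eta^k .
\]
Apply Lemma \ref{kato}(b) to $U$, and then argue in the same way with $1-u$. We obtain
\[
a_{k+1}-a_k\ge c_1(u(s)_D-a_k)-\tfrac14c_1\eta^k,\qquad b_k-b_{k+1}\ge c_1(b_k-u(s)_D)-\tfrac14c_1\eta^k .
\]
Adding these gives $b_{k+1}-a_{k+1}\le(1-c_1)\eta^k+\frac12c_1\eta^k=\eta^{k+1}$. By induction, \cn{PHR} holds.
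\end{proof}

\section{Elliptic conditions}\label{S5}

\begin{lemma}\label{exit}
$\cn{RVD}+\cn{PI}+\cn{S}\Rightarrow\cn{E}$. Conversely, \cn{S} holds if \cn{E_\le} holds and $G^B1\ge cW(B)$ on $\lambda B$ for small balls.
\end{lemma}
\begin{proof}
Let $t=W(KB)$. By Lemma \ref{nash} and \cn{RVD}, for a large fixed $K$ and small balls,
\[
P^B_t1\le P^{KB}_t1_B\le C\mu(B)/\mu(KB)\le1/2 .
\]
Hence $G^B1\le2t$. The lower bound in \cn{E} follows by integrating \cn{S}. For the converse, use $G^B1\le t+\|G^B1\|_\infty P^B_t1$ and Lemma \ref{basic}(a).
\end{proof}

Under \cn{E_\le}, fix its constant $C_E$ and put $N_B=C_EW(B)$. Then $T=G^B/N_B$ is sub-Markovian for small balls.

\begin{proposition}\label{ell1}
$\cn{wEH}+\cn{cap_\le}+\cn{E_\le}\Rightarrow\cn{PI}+\cn{S}$.
\end{proposition}
\begin{proof}
Let $A\subset\lambda B$ with $\mu(A)\ge\mu(\lambda B)/4$, and take $\chi\in\cut(\lambda B,B)$ from Lemma \ref{basic}(c). Then
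\[
\mu(A)^2=\E(G^B1_A,\chi)^2\le C\mu(B)(T1_A,1_A).
\]
The function $T1_A$ is superharmonic in $B$, and $(T1_A)^q\ge T1_A$. So \cn{wEH} gives $T1\ge T1_A\ge c$ on $\lambda B$. Lemma \ref{exit} gives \cn{S}, and Lemmas \ref{square}(a) and \ref{green} give \cn{PI}.
\end{proof}

\begin{proposition}\label{ell2}
$\cn{EHR}+\cn{E}\Rightarrow\cn{PI}+\cn{cap_\le}+\cn{ATJ}$.
\end{proposition}
\begin{proof}
Conditions \cn{S} and \cn{cap_\le} hold by Lemmas \ref{exit} and \ref{basic}. Let $B$ be a small ball, so that $T1\ge\varepsilon$ on $\frac14B$.

(1) For $0\le h\le1$, the function $Th-G^{\kappa B}h/N_B$ is harmonic in $\kappa B$ and takes values in $[0,1]$. Hence $\eosc_{\kappa^2B}Th\le C\kappa^\theta+C\kappa^{\beta_1}\le\varepsilon/2$ for small $\kappa$. Lemmas \ref{square}(b) and \ref{green} give \cn{PI}.

(2) Put $B_k=K^{-k}B$ and
\[
h_k=1-\big(G^{B_k}1-G^{B_{k+1}}1\big)/N_{B_k}.
\]
This function takes values in $[0,1]$, equals $1$ off $B_k$, and is harmonic in $B_{k+1}$. For a large fixed $K$, we have $h_k\le1-\varepsilon/2$ on $B_{k+1}$. By \cn{EHR} there are numbers $c_k\le1-\varepsilon/2$ such that $|h_k-c_k|\le CK^{-\theta(m-k)}$ on $B_m$ for all $m\ge k$. Hence, for $K^{-\theta/2}\le\eta<1$,
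\begin{equation}\label{sumh}
\sum_{k\le m}\eta^k|h_k-c_k|\le C_1\eta^m\quad\text{on }B_m,
\end{equation}
with $C_1$ independent of $\eta$. Fix $\eta$ so close to $1$ that $C_2:=\varepsilon/(2-2\eta)$ satisfies $\eta C_2\ge C_1$. Define
\[
H=C_2\eta^n+\sum_{k=0}^{n-1}\eta^k(h_k-c_k).
\]
On $B_m\setminus B_{m+1}$ with $m<n$, the constant and the terms with $k>m$ add up to at least $C_2\eta^{m+1}$. So $H\ge0$ there by \eqref{sumh}. In the same way, $H\ge C_2$ off $B$. On $B_n$, the function $H$ is harmonic and $0\le H\le2C_2\eta^n$. For large $n$, Lemma \ref{flux} on $B_n$ gives
\[
j(\tfrac14B_n\times B^c)\le C\eta^n\mu(B_n)/W(B_n).
\]
With (VD), \eqref{W} and \eqref{crit}, this proves \cn{ATJ}.
\end{proof}

\section{Instability of the weak Harnack inequality}\label{S6}

We prove Theorem \ref{T4}. The jumps run along chains of tiny balls that accumulate at the origin, and the last link of each chain leads far away. The $k$-th chain has about $\log_2k$ links. The chance of crossing it thus behaves like a power of $k$, whose summability depends on $\kappa$.

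Fix a unit vector $e$. For $k\ge2$ put $\rho_k=100^{-k^2}$, $n_k=\lceil\log_2k\rceil$ and
\[
z_{k,i}=(3+4^ki)\rho_ke\quad(0\le i\le n_k),\qquad z_{k,n_k+1}=-(2+2^{-k})e .
\]
The \emph{nodes} $N_{k,i}=B(z_{k,i},\rho_k)$ are disjoint and lie in $B(0,3)$. For $i\le n_k$ they lie in $\{2\rho_k\le|x|\le8^k\rho_k\}$. Note that $\rho_k\le64^{-k}\rho_{k-1}$ for $k\ge3$. Define
\[
\E^\kappa(f)=\int|\nabla f|^2dx+\kappa\sum_{k\ge2}\sum_{i=0}^{n_k}\rho_k^{-2}\int_{|y|<\rho_k}\big(f(z_{k,i}+y)-f(z_{k,i+1}+y)\big)^2dy .
\]
The associated operator is $\Delta+\kappa\mathcal J$. Here $\mathcal Jf=0$ off the nodes, and $\mathcal Jf(x)=\rho_k^{-2}\sum_{x'}(f(x')-f(x))$ for $x\in N_{k,i}$, where $x'$ runs over the translates of $x$ in the one or two adjacent nodes of the chain.

Let $U$ be the Newtonian potential of the unit ball. Thus $-\Delta U=1_{B(0,1)}$, $0<U\le1\wedge|x|^{-1}$ and $|\nabla U|\le1$. Put $U_{k,i}(x)=U((x-z_{k,i})/\rho_k)$. Then $\sum_{k,i}\|\nabla U_{k,i}\|_2<\infty$.

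\begin{lemma}\label{pot}
\emph{(a)} The function $\Phi=\sum_k\sum_{i\ge1}U_{k,i}$ is bounded.

\emph{(b)} Let $i<n_k$, $x\in N_{k,i}$, and let $x'$ be its translate in $N_{k,i+1}$. The sum of $|U_{l,m}(x)-U_{l,m}(x')|$ over all $(l,m)$ other than $(k,i)$ and $(k,i+1)$ is at most $C2^{-k}$.

\emph{(c)} $(\E^\kappa,H^1(\mathbb R^3))$ is a regular Dirichlet form satisfying \cn{PI} and \cn{cap_\le}.
\end{lemma}
\begin{proof}
(a) The balls $2^kN_{k,i}$ with $i\ge1$ are disjoint, and $U_{k,i}\le2^{-k}$ off $2^kN_{k,i}$. So $\Phi\le1+\sum_k(n_k+1)2^{-k}$.

(b) For $l<k$, the Lipschitz bound shows that each term is at most $4^k\rho_k/\rho_l\le16^{-k}$. For $l=k$, the decay of $U$ bounds each term by $C4^{-k}$. For $l>k$, it bounds each term by $\rho_l/\rho_k\le64^{-l}$. There are $n_l+2$ nodes in the $l$-th chain, so the claim follows by summation.

(c) The jump part is at most $4\kappa\int(V_0-\Delta\Phi)f^2$, where $V_0=\sum_k\rho_k^{-2}1_{N_{k,0}}\le16|x|^{-2}$. For $f\in C_c^\infty$, integration by parts gives $\int(-\Delta\Phi)f^2/(1+\Phi)\le\int|\nabla f|^2$. By (a) and Hardy's inequality, $\E^\kappa$ is therefore comparable to the Dirichlet integral. This gives closedness, regularity and \cn{cap_\le}. Condition \cn{PI} comes from the local part.
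\end{proof}

\begin{proposition}\label{small}
For sufficiently small $\kappa>0$, the form $\E^\kappa$ satisfies \cn{S}.
\end{proposition}
\begin{proof}
Given $B$, take $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$, $\phi=1$ on $\frac14B$, $|\nabla\phi|\le C/R$ and $|\Delta\phi|\le C/R^2$. Let $k_0$ be the least $k\ge2$ with $\rho_k<R$. Put
\[
a_{k,i}=2^{-k}+1_{\{k=k_0\}}+4^{i-n_k},\qquad\Psi=\sum_{k\ge k_0}\sum_{i=0}^{n_k+1}a_{k,i}U_{k,i}.
\]
We have $a_{k,i}\le6$ and $\sum_k4^{-n_k}<\infty$. So Lemma \ref{pot}(a) gives $\Psi\le C_0$, with $C_0\ge1$ independent of $B$. We claim that
\begin{equation}\label{J}
|\mathcal J\phi|+|\mathcal J\Psi|\le C_1a_{k,i}\rho_k^{-2}=-C_1\Delta\Psi\quad\text{on }N_{k,i},\quad k\ge k_0 .
\end{equation}
If $a_{k,i}\ge1$, this follows from the boundedness of $\phi$ and $\Psi$. Otherwise $k>k_0$ and $i<n_k$. Then $|\phi(x)-\phi(x')|\le C4^k\rho_k/\rho_{k-1}\le C2^{-k}$. Also $|\Psi(x)-\Psi(x')|\le Ca_{k,i}$, by Lemma \ref{pot}(b) and $a_{k,i\pm1}\le4a_{k,i}$. This proves \eqref{J}.

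Take $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $B\cup B(0,3)$. Put
\[
F=\phi-\frac{\zeta\Psi}{2C_0}-\frac14,\qquad\text{and assume}\quad\kappa\le\frac1{2C_0C_1}.
\]
Use \eqref{J} on the nodes with $k\ge k_0$, and $\rho_k\ge R$ on the others. This gives $(\Delta+\kappa\mathcal J)F\ge-C_2R^{-2}$ weakly in $B$.

Let $a=4C_2R^{-2}$ and $v=aG^B_a1$. Since $F\le3/4$, we get $\E^\kappa_a(F-v,\varphi)\le0$ for bounded $0\le\varphi\in\F(B)$. The choice $\varphi=(F-v)_+\le\phi$ shows that $v\ge F$. So $v\ge1/4$ on $\frac14B$. Finally $v\le at+P^B_t1$, whence $P^B_t1\ge1/8$ on $\frac14B$ for $t\le1/(8a)$.
\end{proof}

\begin{proposition}\label{large}
For $\kappa\ge22$, the form $\E^\kappa$ does not satisfy \cn{LLE}.
\end{proposition}
\begin{proof}
Suppose that it does. Let $B=B(0,1)$, let $f$ be the uniform probability density on $B(0,\rho_l)$, and put $u=G^B_1f$. Integrate \cn{LLE} over $(4\rho_k/\delta_L)^2\le t\le2(4\rho_k/\delta_L)^2$. This gives $u\ge c/\rho_k$ on $N_{k,0}$ for $k_1\le k\le l$, where $c$ and $k_1$ do not depend on $l$.

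Fix such a $k$ and write $n=n_k$. Let $\zeta_i$ be the first Dirichlet eigenfunction of $-\Delta$ on $N_{k,i}$, with maximum $1$; its eigenvalue is $\pi^2\rho_k^{-2}$. Put $m_i=\rho_k^{-2}\int u\zeta_i\,dx$. Then $m_0\ge c$ and $m_{n+1}=0$.

For $i\le n$ we have $\E^\kappa_1(u,\zeta_i)\ge0$. Lemma \ref{kato}(a) for the Dirichlet integral gives $\int\nabla u\cdot\nabla\zeta_i\le\pi^2m_i$. Since $\pi^2+1\le\kappa/2$, it follows that
\[
m_1\le\tfrac32m_0,\qquad m_{i-1}+m_{i+1}\le\tfrac52m_i\quad(1\le i\le n).
\]
For $y_i=m_i-\frac12m_{i+1}$ this means $y_0\ge m_0/4$ and $y_i\ge y_{i-1}/2$. Hence
\[
\rho_k^{-2}\int_{N_{k,n}}u\,dx\ge m_n=y_n\ge2^{-n-2}m_0\ge c/k .
\]

Take a smooth $\eta\ge0$ which equals $1$ on $B$ and vanishes off $\frac32B$. Only the last link of each chain contributes to $\E^\kappa(\eta,u)$. By Lemma \ref{kato}(a),
\[
1\ge\int_{\{u>0\}}\eta(f-u)\,dx\ge\E^\kappa(\eta,u)=\kappa\sum_k\rho_k^{-2}\int_{N_{k,n_k}}u\,dx\ge c\sum_{k=k_1}^l\frac1k .
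\]
This is false for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The assertions on \cn{PI}, \cn{cap_\le} and \cn{wPH} follow from Lemma \ref{pot}(c), Propositions \ref{small} and \ref{large}, and Theorem \ref{T1}. If \cn{PHR} held for one $\kappa>0$, then by Theorem \ref{T2} condition \cn{ATJ} would hold for that $\kappa$, and hence for all $\kappa$. The same theorem would then give \cn{wPH} for $\kappa=22$, a contradiction.
\end{proof}

\end{document}
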